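\documentclass[eqsecnum,amsmath,amssymb,nofootinbib]{revtex4-2}

\begin{document}

\title{Magnetized Bianchi-I Cosmology in Asymptotically Safe Gravity\\ from the Fixed Point to Late Times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Bianchi-I universe with a homogeneous magnetic field in asymptotically safe gravity, on the branch with vanishing classical cosmological constant. This quantum-improved model was recently solved by late-time power series for a field along a principal axis. We determine its global evolution for any orientation of the field, without expanding in the quantum corrections.
First we show that the late-time Kasner regime of those series requires an aligned field, and we give an exact formula for its exponents. A generic field leads instead to a self-similar universe with exponents $(2/5,3/5,1/5)$.
Next we consider the ultraviolet regime, which is governed by the limiting value $L_*$ of $\Lambda/3H^2$. For $3/8\le L_*<1$ every expanding solution starts from one of three axisymmetric power laws, so the classical oscillatory singularity is absent.
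Finally, we prove that exactly one solution obeys the null energy condition at early times if and only if $L_*\ge3/8$. Its geometry has no free parameter, and it ends in the Kasner state $(2/3,2/3,-1/3)$.
\end{abstract}

\maketitle

\section{Introduction}

In the asymptotic safety program, gravity at high energies is controlled by a non-Gaussian fixed point of the renormalization group (RG) flow~\cite{Weinberg,Reuter}. The Einstein--Hilbert truncation describes this flow by a running Newton coupling $G(k)$ and a running cosmological term $\Lambda(k)$~\cite{RS02,CPR}. Inserting them into the field equations, with the cutoff $k$ tied to the expansion rate, gives a quantum-improved cosmology~\cite{RS05,CIMO24}. On the trajectory with vanishing classical cosmological constant, $\Lambda_0=0$, the infrared (IR) and ultraviolet (UV) limits are
\begin{equation}
\Lambda(k)\simeq \nu G_0k^4\quad(k\to0),\qquad
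\Lambda(k)\simeq\lambda_*k^2\quad(k\to\infty),
\label{limits}
\end{equation}
where $G_0$ is the classical Newton constant. The optimized cutoff gives $\nu=1/8\pi$ and $\lambda_*\approx0.193$~\cite{CIMO24,CPR}.

A homogeneous magnetic field singles out a direction, and the simplest spacetime that can carry it is the Bianchi-I (BI) universe. The classical solutions with a diagonal metric have long been known~\cite{Rosen,Jacobs,Casadio}. A field that is not along a principal axis of the expansion requires a nondiagonal metric~\cite{Ryan}. LeBlanc analyzed this case as a dynamical system, and found self-similar solutions and an oscillatory, Mixmaster-like approach to the singularity~\cite{LeBlanc}.

Quantum-improved BI universes with a perfect fluid were studied in Refs.~\cite{Mandal,CIMO25}, and axisymmetric electromagnetic ones with couplings that depend on a scale factor in Ref.~\cite{CIO}. The idea that the fixed point can stop oscillations near a singularity is due to D'Odorico and Saueressig~\cite{DS}. They considered the Bianchi-IX model with $\Lambda\propto t^{-2}$, using generalized Kasner solutions and numerical integration.

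The work closest to ours is that of Chen, Fan, Mandal and Ohta~\cite{CFMO}. They showed that the running couplings make the Einstein--Maxwell equations overdetermined, and restored consistency by adding a quantum-induced stress tensor of Maxwell form. For a diagonal metric and $\Lambda_0=0$ they constructed formal late-time series, whose leading term is a Kasner universe with a free parameter $2/3<s\le4/3$. The series do not tell which initial data reach this regime, or how $s$ depends on the data. The UV regime was left as an open problem.

In the present work we treat the same model globally, for a general running $\Lambda(k)$ and any orientation of the field. We obtain three results.
\begin{enumerate}
\item We find the late-time state of every solution that, at some time, is expanding and has positive total energy density and $\Lambda<3H^2$, where $H$ is the mean Hubble parameter and lies below the first root of $\Lambda=3H^2$. The Kasner regime of Ref.~\cite{CFMO} occurs only for an aligned field, and $s$ then follows from an exact quantum-corrected Kasner map.
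\item Let $L_*$ be the UV limit of $\Lambda/3H^2$. For $3/8\le L_*<1$ we classify all initial singularities. There are three, and each is an axisymmetric power law.
\item For $L_*\ge3/8$ exactly one solution satisfies the null energy condition at early times, and it has $s=4/3$. For $L_*<3/8$ there is a continuum of such solutions, so the threshold is sharp.
\end{enumerate}
The third result is the main one. It shows that the fixed point, together with an energy condition, removes all the free parameters of the late-time series.

We set up the equations and the assumptions on the running in Sec.~\ref{model}. Section~\ref{late} treats late times and Sec.~\ref{UV} the UV regime. Section~\ref{summary} collects the conclusions and their limitations.

\section{BI universe with a magnetic field of arbitrary orientation}
\label{model}

\subsection{Quantum-improved field equations}

We take the general BI metric and a constant magnetic two-form,
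\begin{equation}
ds^2=-dt^2+g_{ij}(t)\,dx^idx^j,\qquad F=B_z\,dx\wedge dy .
\end{equation}
Every homogeneous magnetic field has this form in suitable linear coordinates, and it solves the Maxwell equations for any $g_{ij}(t)$. Let $n$ be the unit vector along $\partial_z$, and define
\begin{equation}
V=\sqrt{\det g},\qquad A=\frac{V}{\sqrt{g_{33}}},\qquad H=\frac{\dot V}{3V},\qquad K^i{}_j=\frac12g^{ik}\dot g_{kj}.
\end{equation}
The magnetic energy density is $\rho_M=B_z^2/2\alpha A^2$, where $\alpha$ is the Maxwell coupling.

As in Ref.~\cite{CFMO}, we identify $k=3\xi H$ with a constant $\xi>0$, and add a quantum-induced stress tensor of density $\rho_q$ that is proportional to the Maxwell tensor. In an orthonormal frame with third axis $n$, the field equations are
\begin{equation}
R^\mu{}_\nu=\Lambda(H)\,\delta^\mu_\nu+M\,{\rm diag}(-1,1,1,-1),\qquad M=8\pi(G\rho_M+G_0\rho_q).
\label{einstein}
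\end{equation}
The geometry depends on $G$, $B_z$ and $\rho_q$ only through $M$. A duality rotation of $F$ leaves the Maxwell tensor unchanged, so all results below apply to electric fields as well.

For a null vector with $\ell^0=1$ at an angle $\psi$ to $n$, we have $R_{\mu\nu}\ell^\mu\ell^\nu=2M\sin^2\psi$. The null energy condition (NEC) is therefore $M\ge0$.

Equation~\eqref{einstein} splits into
\begin{equation}
\frac1V\frac{d}{dt}(VK^i{}_j)=(\Lambda+M)\delta^i_j-2Mn^in_j,\qquad
\frac12\left[({\rm tr}K)^2-{\rm tr}K^2\right]=\Lambda+M .
\label{split}
\end{equation}
Since $n^1=n^2=0$, the quantities $VK^1{}_3$, $VK^2{}_3$ and $VK^2{}_1$ are constant. A linear change of $x$ and $y$ then makes $K^2{}_3=0$ at all times. We introduce the orthonormal coframe
\begin{equation}
\vartheta^1=a_1(dx+\chi_3dy),\qquad \vartheta^2=a_2dy,\qquad \vartheta^3=a_3(dz+\chi_1dx+\chi_2dy),
\end{equation}
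for which $A=a_1a_2$, and write $\dot\vartheta^i=W_{ij}\vartheta^j$. The frame components of $K$ are $\hat K=(W+W^T)/2$. Since $K^2{}_3=0$, the only nonzero entries of $W$ are
\begin{equation}
W_{ii}=H_i=\dot a_i/a_i,\qquad W_{31}\equiv2\sigma_1,\qquad W_{12}\equiv2\sigma_2 .
\end{equation}
Passing to this frame adds $[W,\hat K]=\frac12[W,W^T]$ to the right-hand side of the first equation in~\eqref{split}. We obtain
\begin{align}
&\dot H_1+3HH_1=\Lambda+M-2\sigma_1^2+2\sigma_2^2, &&\dot\sigma_1=(H_1-H_3-3H)\sigma_1,\nonumber\\
&\dot H_2+3HH_2=\Lambda+M-2\sigma_2^2, &&\dot\sigma_2=(H_2-H_1-3H)\sigma_2,\nonumber\\
&\dot H_3+3HH_3=\Lambda-M+2\sigma_1^2, &&\Lambda+M=H_1H_2+H_1H_3+H_2H_3-\sigma_1^2-\sigma_2^2 .
\label{frame}
\end{align}
The last equation determines $M$. Any solution of~\eqref{frame} gives a metric on integrating $\dot\vartheta=W\vartheta$, and the metric is unique up to a linear change of coordinates.

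Each $\sigma_i$ vanishes either always or never, so there are three kinds of orientation:
\begin{itemize}
\item[(a)] $\sigma_1=0$. The field is \emph{aligned} with an eigenvector of $K$. We may then choose $x$ and $y$ so that $\sigma_2=0$ too, which is the case of Ref.~\cite{CFMO}.
\item[(b)] $\sigma_1\ne0$ and $\sigma_2=0$. The field lies in a principal plane of $K$ but is not aligned.
\item[(c)] $\sigma_1\sigma_2\neq0$. The vectors $n$, $Kn$ and $K^2n$ are independent. This case is open and dense in the space of initial data.
\end{itemize}

\subsection{Dimensionless variables}

For $H>0$ we use expansion-normalized variables~\cite{WE}. Let $h_i=H_i/H$ and
\begin{equation}
h_{1,2}=1+X\pm\sqrt3\,Y,\quad h_3=1-2X,\quad r_i=\frac{\sigma_i^2}{3H^2},\quad L=\frac{\Lambda}{3H^2},\quad \Omega=\frac{M}{3H^2}.
\end{equation}
We also abbreviate
\begin{equation}
\Sigma^2=X^2+Y^2+r_1+r_2,\qquad E=1-\Sigma^2,\qquad D=1+2L-\Sigma^2 .
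\end{equation}
The constraint becomes $\Omega=E-L$, so $E$ is the normalized total energy density. With a prime for the derivative with respect to $N=\frac13\ln V$, Eqs.~\eqref{frame} read
\begin{align}
X'&=D(2-X)-6L-3r_1, & r_1'&=2(3X+\sqrt3\,Y-D)\,r_1,\nonumber\\
Y'&=-DY-\sqrt3\,r_1+2\sqrt3\,r_2, & r_2'&=-2(2\sqrt3\,Y+D)\,r_2,
\label{sys}
\end{align}
together with
\begin{equation}
(\ln H)'=D-3=-(2+\Sigma^2-2L),\qquad (\ln HV)'=D .
\label{Heq}
\end{equation}
The anisotropy parameters of Ref.~\cite{CFMO} are given by $\dot\gamma=HX$ and $\dot\beta=\sqrt3\,HY$. Axisymmetric solutions are those with $Y=r_1=r_2=0$.

We shall use several consequences of these equations. The first is
\begin{equation}
E'=2D\Sigma^2-4X\Omega=(2\Sigma^2-4X-4L)E+4L(1+X).
\label{Eeq}
\end{equation}
Since $(\ln A)'=2(1+X)$, this is equivalent to the Bianchi identity
\begin{equation}
\frac{d}{dt}(MA^2)=-A^2\dot\Lambda .
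\label{bianchi}
\end{equation}
Next, the combinations
\begin{equation}
w_{1,2}=h_{1,2}+h_3=2-X\pm\sqrt3\,Y,\qquad w=\tfrac12(w_1+w_2)=2-X
\end{equation}
satisfy equations from which $M$ has dropped out,
\begin{equation}
w_1'=-Dw_1+6L+6r_2,\qquad w_2'=-Dw_2+6L+6r_1-6r_2,\qquad w'=-Dw+6L+3r_1 .
\label{weq}
\end{equation}
They also obey
\begin{equation}
w_1w_2=h_3^2+3(E+r_1+r_2),\qquad w_1+w_2=3+h_3 .
\label{wcon}
\end{equation}
Finally, the transverse shear $T=Y^2+r_2$ evolves as
\begin{equation}
T'=-2DT-2\sqrt3\,Yr_1 .
\label{Teq}
\end{equation}

\subsection{Running cosmological term}

Let $H_I$ be the smallest positive root of $L(H)=1$, with $H_I=\infty$ if there is none. We assume only the following about the running.
\begin{itemize}
\item[(A1)] $\Lambda(H)$ is positive and continuously differentiable for $H>0$, and $\Lambda=\mathcal O(H^4)$ as $H\to0$.
\item[(A2)] If $H_I=\infty$, then $L=L_*+\mathcal O(H^{-\epsilon})$ and $H\,dL/dH\to0$ as $H\to\infty$, for some $\epsilon>0$ and $0<L_*\le1$. If $H_I<\infty$, we put $L_*=1$.
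\end{itemize}
These conditions describe a trajectory with positive $\Lambda$ that joins the two limits~\eqref{limits}, such as the separatrix found in Ref.~\cite{RS02}. If $L$ stays below one along it, then
\begin{equation}
L_*=3\xi^2\lambda_* .
\end{equation}
The truncated IR series used in Ref.~\cite{CFMO} satisfies (A1) and has $H_I<\infty$.

We consider solutions in the range $0<H<H_I$, which is the one connected to the classical regime. There $L<1$, so $H$ is strictly decreasing by~\eqref{Heq} and can serve as a time variable.

Note that $d\Lambda/dH=3H(2L+H\,dL/dH)$ is positive for $H$ near $H_I$. For $H_I=\infty$ this follows from (A2). For $H_I<\infty$ it holds because $dL/dH\ge0$ at the first root.

\section{Quantum-improved solutions at late time}
\label{late}

In this section we need only (A1). We take a solution with $0<H=H_0<H_I$ and $\Lambda+M>0$ at a time $t_0$. This includes all data in that range of $H$ that satisfy the NEC.

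\subsection{Global existence}

As long as $E>0$ we have $|X|<1$, and Eq.~\eqref{Eeq} gives
\begin{equation}
(\ln E)'\ge2\Sigma^2-4X-4L .
\label{lnE}
\end{equation}
The right-hand side is bounded, so $E$ cannot reach zero. Hence $\Sigma<1$, and the solution exists for all later $N$. We also have $D=E+2L>0$, and $w_1,w_2>0$ by~\eqref{wcon}.

The maximum of $L$ on $(0,H_0]$ is less than one. By~\eqref{Heq}, $H$ then decays exponentially in $N$, and so does $L=\mathcal O(H^2)$. It follows that $t=\int dN/H\to\infty$ and
\begin{equation}
\int^\infty L\,dN<\infty .
\label{Lint}
\end{equation}
Since $d(1/H)/dt=3-D$, we have $tH\to1/(3-D_\infty)$ whenever $D$ has a limit $D_\infty$.

From $D+X\le\frac54+2L$ we get $(\ln H^4A^2)'=4(D+X-2)\le-3+8L$. Thus $\Lambda A^2$ decays exponentially. By~\eqref{bianchi}, the positive quantity $(\Lambda+M)A^2$ increases at the integrable rate $4(1+X)\Lambda A^2$. Therefore
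\begin{equation}
MA^2\to\Phi^2,\qquad 0<\Phi<\infty .
\label{flux}
\end{equation}
The quantum-induced density is negligible at late times precisely when $4\pi G_0B_z^2/\alpha=\Phi^2$. This is the matching condition that fixes the coefficient $V_1$ in Ref.~\cite{CFMO}.

\subsection{Aligned field and field in a principal plane}

Let $r_2=0$, and suppose first that $\int^\infty D\,dN<\infty$. Then $HV$ has a finite positive limit, and $E\le D$ is integrable. By~\eqref{weq},
\begin{equation}
(HVw_1)'=6LHV,\qquad (HVw_2)'=6(L+r_1)HV .
\label{Peq}
\end{equation}
Both $HVw_i$ are positive, increasing and bounded. Hence $w_1$ and $w_2$ have positive limits, and $r_1$ is integrable.

Equation~\eqref{wcon} now shows that $h_3$ and $E+r_1$ converge. Being integrable, $E+r_1$ tends to zero, so $h_3^2=w_1w_2>0$ in the limit. The right-hand side of~\eqref{lnE} tends to $2h_3$. Since $E\to0$, this limit cannot be positive, and we conclude that
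\begin{equation}
h_3=-\sqrt{w_1w_2}\qquad\text{at } N=\infty .
\label{h3}
\end{equation}
If $r_1$ were nonzero, then $(\ln r_1)'\to2(w_1-2h_3)>0$, which contradicts $r_1\to0$. So $D$ can be integrable only in case (a).

In case (a) it is indeed integrable, because $w'=-Dw+6L$ and $1<w<3$. Equation~\eqref{Peq} becomes
\begin{equation}
\frac{d}{dt}\left[V(H_1+H_3)\right]=\frac{d}{dt}\left[V(H_2+H_3)\right]=2\Lambda V .
\end{equation}
Let $u^2$ be the limit of $w_2/w_1$, with $u>0$. Then
\begin{equation}
u^2=\frac{P_2+Q}{P_1+Q},\qquad P_i=V(H_i+H_3)\big|_{t_0},\qquad Q=2\int_{t_0}^\infty\Lambda V\,dt<\infty .
\label{map}
\end{equation}
By~\eqref{h3}, the limits of $w_1$, $w_2$ and $h_3$ are in the ratio $1:u^2:-u$. Since $D\to0$, we have $tH\to1/3$, and this fixes the Kasner exponents.

We can also bound $u$ independently of the data. We have $(\ln HVw)'=6L/w\ge2L$ and $|(\ln H)'|\le3$. The quantity $2HVw$ grows from $P_1+P_2$ to $P_1+P_2+2Q$, so
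\begin{equation}
\frac{|u^2-1|}{u^2+1}=\frac{|P_2-P_1|}{P_1+P_2+2Q}\le\exp\left(-\frac23\int_0^{H_0}L\,\frac{dH}{H}\right).
\label{ubound}
\end{equation}

In case (b) we must have $\int^\infty D\,dN=\infty$. The equation $w_1'=-Dw_1+6L$ and~\eqref{Lint} then give $w_1\to0$. By~\eqref{wcon}, $h_3$, $E$ and $r_1$ tend to zero as well. Hence $(h_1,h_2,h_3)\to(0,3,0)$ and $tH\to1/3$.

\subsection{Generic orientation}

For case (c) we use a function of the type that is monotone in classical Bianchi models~\cite{WE,HU}, and control its quantum correction. Put
\begin{equation}
\zeta=3X-\sqrt3\,Y,\qquad\eta=X+\sqrt3\,Y,\qquad v=12-\zeta .
\end{equation}
Then $X^2+Y^2=(\zeta^2+3\eta^2)/12$ and $8<v<16$. From~\eqref{sys} and~\eqref{lnE} we find
\begin{align}
(12\ln E+7\ln r_1+3\ln r_2)'&\ge44\Sigma^2-20-2\zeta-88L,\\
v'=D\zeta-6(\Omega-r_1-r_2)&=\Sigma^2v+\zeta-6-\tfrac12(\zeta^2+3\eta^2)+(2\zeta+6)L .
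\end{align}
The terms in $\Sigma^2$ cancel in the derivative of $Z=12\ln E+7\ln r_1+3\ln r_2-44\ln v$, leaving
\begin{equation}
vZ'\ge24(\zeta-1)^2+66\eta^2-1320L .
\end{equation}
Since $Z<0$ and $L$ is integrable, $(\zeta-1)^2+\eta^2$ is integrable.

We now apply Barbalat's lemma~\cite{Khalil}: if a function has a finite limit as $N\to\infty$ and its derivative is uniformly continuous, then the derivative tends to zero. All our variables have bounded derivatives, and $L$ is continuous and tends to zero. The right-hand sides of~\eqref{sys} are therefore uniformly continuous.

Applied to the integral of $(\zeta-1)^2+\eta^2$, the lemma gives $X\to1/4$ and $\sqrt3\,Y\to-1/4$. Applied to $X$ and $Y$, it gives $X'\to0$ and $Y'\to0$. By~\eqref{sys} this means
\begin{equation}
r_1-\tfrac7{12}D\to0,\qquad r_2-\tfrac14D\to0 .
\end{equation}
We also have $D+r_1+r_2\to11/12$ from the definition of $D$. Hence
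\begin{equation}
D\to\tfrac12,\qquad r_1\to\tfrac7{24},\qquad r_2\to\tfrac18,\qquad\Omega\to\tfrac12,\qquad tH\to\tfrac25 .
\end{equation}
The limit is a self-similar solution of the classical Einstein--Maxwell equations. Such solutions belong to the classical analysis of Ref.~\cite{LeBlanc}, and we do not claim the limit itself as new.

\subsection{Anisotropy}

We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it Assume (A1). A solution with $0<H<H_I$ and $\Lambda+M>0$ at some time exists for all later times and satisfies~\eqref{flux}. As $t\to\infty$,
\begin{equation}
(tH_1,tH_2,tH_3)\to
\begin{cases}
\dfrac{(1+u,\;u+u^2,\;-u)}{1+u+u^2} & \text{in case (a)},\\[3mm]
(0,\,1,\,0) & \text{in case (b)},\\[1mm]
\left(\frac25,\,\frac35,\,\frac15\right) & \text{in case (c)}.
\end{cases}
\end{equation}
The parameter $u$ is given by~\eqref{map} and obeys~\eqref{ubound}.}

\medskip\noindent
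{\bf Physical interpretation:}

In case (a) the parameter of Ref.~\cite{CFMO} is
\begin{equation}
s=\frac43\lim_{t\to\infty}X=\frac23+\frac{2u}{1+u+u^2}.
\end{equation}
The range $2/3<s\le4/3$ was obtained there by requiring the series to be ordered. We see that it holds for all aligned data of positive total energy.

The entire quantum effect on the final exponents is contained in the four-volume integral $Q$. For the same initial $H_i$, the classical evolution has $Q=0$. A positive $Q$ moves $u$ toward one and raises $s$, unless $u=1$ already. The running thus permanently reduces the anisotropy transverse to the field, but strengthens the contraction along it. This effect cannot be seen when the two evolutions are compared at fixed $s$.

The Kasner regime with $s>2/3$ does not survive any misalignment. For a generic orientation the field lines are eventually stretched, and $M$ supplies half of the critical density.

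\section{Quantum-improved solutions in the ultraviolet regime}
\label{UV}

We now assume both (A1) and (A2), and follow the solutions into the past.

\subsection{Axial symmetry from the fixed point}
\label{axial}

Consider a solution with the following property:
\begin{equation}
\text{it exists for all } N\le N_0,\text{ has } \Sigma\le3 \text{ and } X<2 \text{ there, and } H\to H_I \text{ as } N\to-\infty .
\label{prop}
\end{equation}
We show that it is axisymmetric if either $r_1=0$ or $L_*\ge3/8$.

\subsubsection{Lower bounds}

For $N\le N_0$ we have $L\ge L_0$ for some constant $L_0>0$, and $D\le3$. Let $f$ be any positive function with $f'\ge-Df+6L$. Then $(HVf)'\ge6L_0HV$, and integration gives
\begin{equation}
(HVf)(N)\ge6L_0\int_{-\infty}^N HV\,d\tilde N\ge2L_0\,(HV)(N).
\label{lower}
\end{equation}
In the last step we used $(HV)(\tilde N)\ge e^{-3(N-\tilde N)}(HV)(N)$.

Taking $f=w$, we find that $w\ge2L_0$ and that $HV$ is integrable. In particular $HV\to0$ along a sequence $N_m\to-\infty$. This has two consequences.

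If $r_1=0$, then $(HV)^2T$ is constant by~\eqref{Teq}. It tends to zero along $N_m$, so $T=0$ and the solution is axisymmetric.

If $r_2=0$, then each $HVw_i$ increases by~\eqref{Peq} and tends to zero along $N_m$. Hence $w_i>0$, and~\eqref{lower} gives $w_1,w_2\ge2L_0$.

It remains to exclude cases (b) and (c) when $L_*\ge3/8$.

\subsubsection{Generic orientation}

Suppose $r_1r_2>0$. The function
\begin{equation}
Z_1=\ln\frac{r_1^2\,r_2}{w^6}
\end{equation}
is bounded above, because $w\ge2L_0$ and $\Sigma\le3$. Equations~\eqref{sys} and~\eqref{weq} give $(\ln r_1^2r_2)'=12X-6D$ and $(\ln w)'\ge-D+6L/w$. Therefore
\begin{equation}
Z_1'\le\frac{12\,[X(2-X)-3L]}{w}\le\frac{12(1-3L)}{w}.
\end{equation}
Since $L_*>1/3$ and $w\le5$, the right-hand side is below a negative constant at early times. Then $Z_1\to+\infty$ as $N\to-\infty$, which is a contradiction.

\subsubsection{Field in a principal plane}

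Suppose $r_1>0$ and $r_2=0$. The function
\begin{equation}
Z_2=\ln\frac{r_1}{w_1w_2^3}
\end{equation}
is bounded above. Its derivative is
\begin{align}
Z_2'&=6X+2\sqrt3\,Y+2D-\frac{6L}{w_1}-\frac{18(L+r_1)}{w_2}\nonumber\\
&\le2+6X+2\sqrt3\,Y-2X^2-2Y^2-2r_1-LJ,
\qquad J\equiv\frac6{w_1}+\frac{18}{w_2}-4 .
\end{align}
The function $J$ is bounded above, since $w_i\ge2L_0$. It is also positive: we have $w_1+w_2\le10$, and the Cauchy--Schwarz inequality gives $J+4\ge(\sqrt6+\sqrt{18})^2/10>4$.

The tangent line to $1/w_i$ at $w_i=3/2$ gives $1/w_i\ge\frac43-\frac49w_i$. Using $w_1+3w_2=8-4X-2\sqrt3\,Y$, we obtain
\begin{equation}
\tfrac38J\ge\tfrac52+4X+2\sqrt3\,Y .
\end{equation}
Combining these inequalities, we arrive at
\begin{equation}
Z_2'\le-2\left(X-\tfrac12\right)^2-2Y^2-2r_1-\left(L-\tfrac38\right)J .
\label{key}
\end{equation}

The positive part of $\frac38-L$ is integrable over $N\le N_0$. For $L_*>3/8$ it vanishes at early times. For $L_*=3/8$ it is $\mathcal O(H^{-\epsilon})$, and $H$ grows exponentially toward the past by~\eqref{Heq}. Integrating~\eqref{key} therefore gives
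\begin{equation}
Z_2(N)\ge-C+2\int_N^{N_0}r_1\,d\tilde N
\end{equation}
for some constant $C$. Thus $Z_2$ is bounded below, and so $r_1\ge(2L_0)^4e^{-C}$. The integral then diverges as $N\to-\infty$, which contradicts the upper bound on $Z_2$. This completes the proof of axial symmetry.

\subsection{Initial singularity}

Let $L_*<1$, so that $H_I=\infty$ and $\sup L<1$. On axisymmetric solutions the system reduces to
\begin{equation}
X'=\mathcal F(X,L)\equiv(1+X)(X^2-3X+2-2L).
\label{axi}
\end{equation}
The zeros of $\mathcal F(\cdot,L_*)$ are $-1$ and
\begin{equation}
X_\pm=\tfrac12\left(3\pm\sqrt{1+8L_*}\right),\qquad 0<X_-<1,\qquad X_+>2 .
\end{equation}

Now take any expanding solution, with no energy condition, and assume that $r_1=0$ or $L_*\ge3/8$. When $\Sigma\ge3$ we have $\Omega<0$, and Eq.~\eqref{Eeq} gives
\begin{equation}
\Sigma'\ge-D\Sigma+2\Omega=\mathcal F(\Sigma,L)\ge8(1-L).
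\end{equation}
Hence the solution extends to $N\to-\infty$, with $\Sigma\le3$ at early times. By~\eqref{Heq}, $H$ grows exponentially in this limit. The scalar curvature $R=4\Lambda$ therefore diverges at a finite proper time, which we call $t=0$.

Since $HVw$ is strictly increasing, either $X<2$ at all times or $X>2$ at all early times. In the first case~\eqref{prop} holds, and the solution is axisymmetric.

In the second case $D\le-1-Y^2$. If $r_1\neq0$, then
\begin{equation}
(\ln r_1)'\ge2\left(7+\sqrt3\,Y+Y^2\right)>12 .
\end{equation}
So $r_1\to0$ toward the past. Equation~\eqref{Teq} gives $T'\ge2T-6\sqrt3\,r_1$, and hence $T\to0$ toward the past too.

In both cases we have $X'=\mathcal F(X,L_*)+o(1)$ as $N\to-\infty$. On a compact interval free of zeros of $\mathcal F(\cdot,L_*)$, the derivative $X'$ has a fixed sign and is bounded away from zero at early times. So $X$ can neither stay in such an interval nor cross it in both directions. It must converge to a zero, and in the second case this zero is $X_+$.

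The limit of $3-D$ is $3X_\pm$ at $X_\pm$, and $3-2L_*$ at $-1$. This gives the exponents.

\medskip\noindent
{\bf Result 2.} {\it Let $3/8\le L_*<1$. Every expanding solution begins at a curvature singularity, where $Y,r_1,r_2\to0$ and $X$ tends to $X_+$, $X_-$ or $-1$. The limits as $t\to0$ are
\begin{equation}
\begin{array}{c|ccc}
X & tH_1,\ tH_2 & tH_3 & \Omega\\ \hline
X_\pm & \dfrac{1+X_\pm}{3X_\pm} & \dfrac{1-2X_\pm}{3X_\pm} & \frac32X_\pm(1-X_\pm)\\[3mm]
-1 & 0 & \dfrac{3}{3-2L_*} & -L_*
\end{array}
\label{table}
\end{equation}
Every solution that is not axisymmetric has $X\to X_+$. For aligned fields the same statements hold for all $0<L_*<1$.}

\medskip
When $L$ is exactly constant, each of the three limits is an exact power-law solution. Only $X_-$ has $\Omega>0$.

\subsection{The solution with positive energy}

We call a solution \emph{positive} if it is defined and satisfies the NEC for all $H$ in some interval $(\bar H,H_I)$. We count solutions up to time translations and linear changes of the spatial coordinates. The case $L_*=1$ is now included, with $X_-=0$.

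\subsubsection{Existence}

Choose $\bar H$ so that $d\Lambda/dH>0$ on $[\bar H,H_I)$, and let $H^{(m)}\to H_I$ from below. Take any sequence of solutions with $M\ge0$ at $H=H^{(m)}$, for example those with $\Sigma=0$ there. By~\eqref{bianchi} they keep $M\ge0$ on $[\bar H,H^{(m)}]$. By Sec.~\ref{late} they have $\Sigma<1$ on all of $(0,H^{(m)}]$.

With $H$ as the time variable, the right-hand sides of~\eqref{sys} are bounded uniformly in $m$ on compact subsets of $(0,H_I)$. The Arzel\`a--Ascoli theorem gives a subsequence that converges uniformly on these subsets, and its limit is a positive solution. If all members of the sequence are axisymmetric, so is the limit.

\subsubsection{Uniqueness}

Take a positive solution, and assume that $r_1=0$ or $L_*\ge3/8$. We first show that it is axisymmetric and that $X\to X_-$ as $H\to H_I$.

For $L_*<1$ this follows from Result 2, because the other two limits have $\Omega<0$.

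For $L_*=1$, the NEC gives $\Sigma^2\le1-L\to0$ and $|(\ln H)'|\le3(1-L)$. The integral of $dH/[H(1-L)]$ diverges at $H_I$, whether $H_I$ is finite or not. Hence $N\to-\infty$ as $H\to H_I$, property~\eqref{prop} holds, and Sec.~\ref{axial} applies.

Dividing~\eqref{axi} by~\eqref{Heq}, we now get
\begin{equation}
\frac{d\ln(1+X)}{d\ln H}=-1+\frac{3X}{2-2L+X^2}.
\end{equation}
The $X$ derivative of the right-hand side has the sign of $2-2L-X^2$. This is positive on the interval $X^2\le1-L$ allowed by the NEC.

For two such solutions $X$ and $\tilde X$, the distance $|\ln(1+X)-\ln(1+\tilde X)|$ is therefore a nondecreasing function of $H$ near $H_I$. It tends to zero as $H\to H_I$, so it vanishes and the two solutions coincide.

When $L_*\ge3/8$, every convergent subsequence in the existence argument thus has the same limit. The whole sequence then converges.

\subsubsection{Below the threshold}

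Let $L_*<3/8$, which is equivalent to $X_->1/2$. Put $r_2=0$ and consider the box
\begin{equation}
|X-X_-|\le\delta,\qquad|Y|\le\delta,\qquad0\le r_1\le\delta^2 .
\end{equation}
Choose $\bar H$ so large that $|L-L_*|\le\delta^2$ for $H\ge\bar H$. Inside the box, Eqs.~\eqref{sys} give
\begin{align}
X'&=-(1+X_-)(X_+-X_-)(X-X_-)+\mathcal O(\delta^2),\nonumber\\
Y'&=-3(1-X_-)\,Y+\mathcal O(\delta^2),\nonumber\\
r_1'&=\left[6(2X_--1)+\mathcal O(\delta)\right]r_1 .
\end{align}
For small $\delta$ we have $\Omega>0$ in the box, and a nonzero $r_1$ is strictly increasing there. An orbit can leave only through the face $r_1=\delta^2$.

Fix $0<\varrho<\delta^2$, and start at $H^{(m)}>\bar H$ with $X=X_-$, $Y=0$ and $0\le r_1\le\varrho$. The initial values of $r_1$ for which $r_1<\varrho$ on all of $[\bar H,H^{(m)}]$ form a relatively open set. It contains $0$ but not $\varrho$. At its supremum, continuity and the monotonicity of $r_1$ give an orbit that stays in the box and reaches $r_1=\varrho$ exactly at $\bar H$.

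As $H^{(m)}\to\infty$, a subsequence of these orbits converges to a positive solution with $r_1(\bar H)=\varrho$. Different values of $\varrho$ give different solutions.

\medskip\noindent
{\bf Result 3.} {\it Assume (A1) and (A2).
\begin{itemize}
\item[(i)] If $L_*\ge3/8$, there is exactly one positive solution among all orientations of the field. It is axisymmetric, and $X\to X_-$ in the past. In the future $(tH_1,tH_2,tH_3)\to(\frac23,\frac23,-\frac13)$, that is, $s=4/3$.
\item[(ii)] If $L_*\ge3/8$, any sequence of solutions that satisfy the NEC at scales $H^{(m)}\to H_I$ converges to this solution. The convergence is in the variables $(X,Y,r_1,r_2)$, uniformly on compact subsets of $0<H<H_I$.
\item[(iii)] If $L_*<3/8$, there is exactly one aligned positive solution and a continuum of nonaligned ones.
\end{itemize}}

The future limit in (i) is Result 1 with $P_1=P_2$. If $\Lambda(H)$ is nondecreasing on all of $(0,H_I)$, Eq.~\eqref{bianchi} shows that the positive solution obeys the NEC throughout its history.

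\medskip\noindent
{\bf Physical interpretation:}

The threshold has a simple meaning. By~\eqref{table}, the direction of the field expands at $X_-$ when $L_*>3/8$ and contracts when $L_*<3/8$. In the first case a small misalignment decays relative to $H$, and in the second it grows.

In terms of the fixed point, uniqueness holds whenever
\begin{equation}
\xi^2\lambda_*\ge\tfrac18 .
\end{equation}
For $\lambda_*\approx0.193$ this requires $\xi\gtrsim0.8$, which includes the natural choice $\xi=1$. With that choice, and provided $L$ stays below one, we have $L_*\approx0.58$. The transverse and longitudinal exponents near the singularity are then about $1.4$ and $0.4$.

For $H_I<\infty$ the positive solution emerges instead from the de Sitter state $H=H_I$, with bounded curvature. Isotropic running-vacuum models have a similar early phase~\cite{Perico}.

Part (ii) does not require the NEC to hold arbitrarily far into the UV. It says that a long but finite UV stage nearly erases the initial shear and the initial orientation. Any remaining misalignment still decides the fate at very late times, according to Result 1.

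\subsection{Late-time strength of the magnetic field}

On the solution of Result 3(i), we have
\begin{equation}
(\ln H^2A^2)'=2D-2+4X\to4-2X_->0\qquad(N\to-\infty).
\end{equation}
Hence $MA^2$ vanishes in the past, and Eq.~\eqref{bianchi} gives
\begin{equation}
\Phi^2=\int_0^{H_I}A^2\,\frac{d\Lambda}{dH}\,dH .
\end{equation}
The late-time value of $MA^2$ thus comes entirely from the running of the cosmological term.

At late times $0<1-X\le E\le D$, and $D$ is integrable. Therefore
\begin{equation}
\left(\ln A^2H^{8/3}\right)'=\tfrac83D-4(1-X)
\end{equation}
is integrable, and $M/H^{8/3}$ has a finite positive limit.

If we require $\rho_q/\rho_M\to0$, as in Ref.~\cite{CFMO}, the invariant field strength $\mathfrak B=|B_z|/A$ satisfies
\begin{equation}
\mathfrak B^2\simeq\mathcal C\,\alpha\,G_0^{-2/3}H^{8/3}\qquad(t\to\infty).
\end{equation}
Here $\mathcal C>0$ is a pure number that depends only on the RG trajectory and on $\xi$. In the late-time series this amplitude is an integration constant, whereas uniqueness fixes it. We have not evaluated $\mathcal C$.

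\section{Summary}
\label{summary}

We have studied the quantum-improved magnetized BI universe of Ref.~\cite{CFMO} from the UV fixed point to late times, for a general running $\Lambda(k)$ on the branch $\Lambda_0=0$ and for any orientation of the field.

At late times, the orientation selects one of three regimes. The Kasner regime of the power series is reached by all aligned data of positive total energy, with exponents given by the exact map~\eqref{map}. Generic data approach a self-similar universe instead.

In the UV, the value $L_*=3/8$ separates two phases. At or above it, the null energy condition leaves exactly one solution, which has $s=4/3$ and a fixed ratio $M/H^{8/3}$ at late times. For $3/8\le L_*<1$ all other solutions begin with negative energy, and none has an oscillatory singularity. Below the threshold, uniqueness fails.

These statements concern the homogeneous model~\eqref{einstein}. They depend on the Hubble cutoff and on the Maxwell form of the quantum-induced stress tensor, and neither is derived from the flow equation. The null energy condition is likewise a criterion that we impose. We have not included a radiation fluid or treated the branch $\Lambda_0>0$, for which Ref.~\cite{CFMO} uses a different cutoff. It would be interesting to classify the singularities of nonaligned solutions for $L_*<3/8$, and to see whether the uniqueness persists when a fluid is added.

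\end{document}
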